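\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gU}{\mathrm{U}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{On four-groups and indicators of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
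\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Taylor and Vinroot that a finite
simple group, other than $\Sp(2n,q)$ or $\Om^{\pm}(4m,q)$ with $q$ even, is
strongly real exactly when it is totally orthogonal. The main step holds for
every finite group: a strongly real group is totally orthogonal as soon as
the centralizers of its Klein four-subgroups are. The theorems of Gow and
Barry on which the earlier proof rests follow quickly from this criterion
and a signed form of it. We treat ${}^3D_4(q)$ with $q$ even directly, so
that no result on the characters of a group of Lie type is assumed. Using
known twisted indicators of general linear and unitary groups, we also give a
short proof of Vinroot's extension of the theorem to the two excluded
families.
\end{abstract}

\section{Introduction}

A finite group $G$ is \emph{real} if for each $g\in G$ there is some $t\in G$
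with $tgt^{-1}=g^{-1}$, and it is \emph{strongly real} if $t$ can always be
chosen with $t^2=1$. The \emph{Frobenius-Schur indicator} $\ep(\chi)$ of an
irreducible complex character $\chi$ is $1$, $-1$, or $0$, according as a
module affording $\chi$ has a nonzero invariant bilinear form which is
symmetric, has one which is alternating, or has none. The first case occurs
when the module has a real form, and the last when $\chi\neq\bar\chi$. Thus
$G$ is real when none of its indicators is $0$. When all of them are $1$, one
calls $G$ \emph{totally orthogonal}.

Brauer's Problem 14 \cite{Br63} seeks to describe the number of characters
with indicator $1$ through the structure of $G$. In general neither of strong
reality and total orthogonality implies the other \cite{KaKu}, but Tiep
conjectured that they are equivalent for simple groups. Taylor and Vinroot
\cite[Theorem 3.2]{TV} proved this apart from two families in characteristic
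two, and Vinroot \cite{ViSp,ViO} later settled those families. The proof in
\cite{TV} runs through the list of real simple groups. For the infinite
families it imports the indicators from three separate works: Gow \cite{Go85}
for orthogonal and symplectic groups, Barry (see \cite[Section 3]{TV}) for
${}^3D_4(q)$ with $q$ odd, and Ohmori \cite{Oh03} for ${}^3D_4(q)$ with $q$
even. The papers \cite{ViSp,ViO} use Gow's theorem again, together with the
Jordan decomposition of characters and generating functions for involutions.

Here we prove the theorem of Taylor and Vinroot without any of these results.
After collecting standard facts in Section \ref{Pre}, we show in Section
\ref{Four} that, for a strongly real group, it is enough to look at
centralizers of four-groups (Theorem \ref{crit}). We apply this in Section
\ref{Ind}. In an orthogonal or symplectic group of odd characteristic, such a
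centralizer is a product of smaller groups of the same kind, and in
${}^3D_4(q)$ with $q$ odd it is generalized dihedral. For ${}^3D_4(q)$ with
$q$ even we use the centralizer of an involution instead. The main result,
Theorem \ref{simple}, is deduced in Section \ref{ReSimp}. As in \cite{TV}, we
take as given the classification of real simple groups, including the fact
that they are strongly real, and the character tables of $J_1$ and $J_2$.
Section \ref{Rest}, which is not needed for Theorem \ref{simple}, removes the
two exceptions. The enumeration of involutions in \cite{TV} plays no part in
our arguments.

The closest earlier argument is that of Gow \cite{Go85}, and we share its
starting point, the reduction to $\RR$-elementary subgroups $\gen{a}P$.
Hikari \cite{Hi79} studied such groups by means of Roquette's theory of
$2$-groups \cite{Ro58}, and Gow and Murray \cite{GoMu} related them to
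strongly real elements. What is added here is the observation that one
inverting element disposes of $\gen{a}P$ unless $P$ normalizes a four-group
which commutes with $a$. In odd characteristic we therefore need no
information on the classes of elements of odd order, on their centralizers,
or on Sylow subgroups.

\section{Preliminaries} \label{Pre}

\subsection{The finite orthogonal and symplectic groups}

Let $V$ be a vector space over $\FF_q$ with a non-degenerate alternating
form, or with a quadratic form whose polar form is non-degenerate. We denote
its isometry group by $\Sp(V)$ or $\gO(V)$, respectively. For $\dim V\geq 2$,
the group $\Om(V)$ has index $2$ in $\SO(V)$ when $q$ is odd (the kernel of
the spinor norm), and index $2$ in $\gO(V)$ when $q$ is even (the kernel of
the Dickson invariant). We need the following facts from linear algebra.
Parts (i) and (ii) are due to Wonenburger \cite{Wo66}, and (iii) may be found
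in \cite{KnNi}.

\begin{proposition} \label{invert}
Let $q$ be odd.
\begin{enumerate}
\item[(i)] The group $\gO(V)$ is strongly real.
\item[(ii)] Each element of $\Sp(V)$ is inverted by some $s\in\GL(V)$ which
satisfies $s^2=1$ and multiplies the form by $-1$.
\item[(iii)] If $\dim V\not\equiv 2\pmod 4$, then $\SO(V)$ is real.
\end{enumerate}
\end{proposition}

\subsection{Characters and Frobenius-Schur indicators}

The lemmas of this subsection are standard in substance, and we include their
proofs. We use Clifford theory as in \cite[Chapter 6]{Is76}.

In order to handle orthogonal and symplectic groups together, fix an element
$z$ in the center of the finite group $G$ with $z^2=1$. We will have $z=1$
except for $\Sp(V)$ with $q$ odd. If $z\in K\leq G$ and $\theta\in\Irr(K)$,
put
$$\ep_z(\theta)=\frac{1}{|K|}\sum_{x\in K}\theta(zx^2)
=\frac{\theta(z)}{\theta(1)}\,\ep(\theta).$$
Call $K$ \emph{$z$-orthogonal} if all $\ep_z(\theta)=1$, and
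\emph{$z$-nonnegative} if all $\ep_z(\theta)\geq 0$. For $z=1$ we say totally
orthogonal and \emph{nonnegative}. A real nonnegative group is totally
orthogonal. Nonnegativity passes to quotients, and indicators are
multiplicative on direct products.

\begin{lemma} \label{index2}
Let $z\in L\leq K$ with $[K:L]\leq 2$. If one of $K$ and $L$ is
$z$-orthogonal, then the other is $z$-nonnegative.
\end{lemma}
\begin{proof}
Let $M$ be a simple $K$-module and $N$ a simple $L$-submodule of $M$. Every
simple module of either group belongs to such a pair, and $z$ acts on $M$ and
$N$ by the same scalar. It suffices to show that if both are self-dual, then
their indicators agree. Either $M=N$, or $M=N\oplus N'$ with $N'$ simple and
$N'\not\cong N\cong N^*$. In the second case $N'$ is orthogonal to $N$ under
the invariant form of $M$. So in both cases this form is non-degenerate on
$N$, and the claim follows.
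\end{proof}

When $[K:L]=2$, every square of $K$ lies in $L$, and splitting the defining
sum gives
\begin{equation} \label{split}
\ep_z(\theta)=\frac12\sum_{\psi}\Big(\ep_z(\psi)
+\frac{1}{|L|}\sum_{x\in K\setminus L}\psi(zx^2)\Big),
\end{equation}
where $\psi$ runs over the irreducible constituents of $\theta_L$.

\begin{lemma} \label{dihedral}
Let $D=A\gen{t}$, where $A$ is abelian, $t$ inverts $A$, and $t^2=z\in A$.
Then $D$ is $z$-nonnegative. If $z$ is a square in $A$, then $D$ is
$z$-orthogonal.
\end{lemma}
\begin{proof}
If $t\in A$, then $D$ is an elementary abelian $2$-group and $z=1$. Otherwise
$zx^2=1$ for all $x\in D\setminus A$, so the summands in \eqref{split} are
$\ep_z(\psi)+1\geq 0$, with $\psi$ linear. A summand vanishes only if
$\psi^2=1$ and $\psi(z)=-1$, which is impossible when $z$ is a square in $A$.
\end{proof}

For $a\in G$, let $C_G^*(a)$ be the group of elements which conjugate $a$ to
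$a^{\pm1}$. By a \emph{test subgroup} of $G$ we mean a subgroup $\gen{a}P$,
where $a$ has odd order and $P$ is a Sylow $2$-subgroup of $C_G^*(a)$. Note
that $z\in P$. The Witt-Berman induction theorem, for the field $\RR$ and the
prime $2$, says that some odd multiple of $1_G$ is a sum of real-valued
virtual characters of test subgroups, induced to $G$
\cite[Section 12.6]{Se77}. It yields the following form of the Brauer-Witt
reduction.

\begin{lemma} \label{test}
If each test subgroup of $G$ lies in a $z$-nonnegative subgroup, then $G$ is
$z$-nonnegative.
\end{lemma}
\begin{proof}
By transitivity of induction, $m1_G=\sum_i\varphi_i^G$, where $m$ is odd and
$\varphi_i$ is a real-valued virtual character of a $z$-nonnegative subgroup
$K_i$. Suppose $\chi\in\Irr(G)$ has $\ep_z(\chi)=-1$. Each real-valued
irreducible constituent $\theta$ of $\chi_{K_i}$ then has
$\ep(\theta)=-\ep(\chi)$. The invariant form of $\chi$ is non-degenerate on
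the $\theta$-isotypic component, and so induces a non-degenerate alternating
form on the multiplicity space. Hence $\theta$ has even multiplicity. The
other constituents occur in conjugate pairs, so
$\chi_{K_i}=\xi_i+\bar\xi_i$ for some character $\xi_i$. By Frobenius
reciprocity,
$$m=\gen{m\chi,\chi}=\sum_i\gen{\varphi_i\chi_{K_i},\,\xi_i+\bar\xi_i}
=2\sum_i\gen{\varphi_i\chi_{K_i},\,\xi_i}$$
is even, a contradiction.
\end{proof}

\section{Centralizers of Four-Groups} \label{Four}

A \emph{four-group} is a non-cyclic group of order $4$. The next lemma is a
well-known variant of a result of Roquette \cite{Ro58}.

\begin{lemma} \label{roquette}
Let $P_0$ be a normal subgroup of a finite $2$-group $P$, and suppose that no
four-group in $P_0$ is normal in $P$. Then $P_0$ has a cyclic subgroup $B$,
normal in $P$, with $C_{P_0}(B)=B$ and $[P_0:B]\leq 2$.
\end{lemma}
\begin{proof}
Take $B$ maximal among the abelian subgroups of $P_0$ which are normal in
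$P$. Then $C_{P_0}(B)=B$, as otherwise $C_{P_0}(B)/B$ would meet the center
of $P/B$ nontrivially and $B$ could be enlarged. If $B$ were not cyclic, then
$\{x\in B\mid x^2=1\}$ would contain a four-group normal in $P$. So
$B=\gen{b}$, of order $2^n$, say.

Let $M$ be the centralizer in $P_0$ of $\{x\in B\mid x^4=1\}$. It is normal
in $P$ and has index at most $2$ in $P_0$. Suppose $M\neq B$. The group $M/B$
acts faithfully on $B$ by maps $b\mapsto b^{1+4j}$, so it is cyclic and
$n\geq3$. Its subgroup of order $2$ has preimage $B\cup xB$, which is normal
in $P$, and $x^{-1}bx=b^{1+2^{n-1}}$. We have $x^2\in C_B(x)=\gen{b^2}$ and
$$(xb^j)^2=x^2\,b^{2j(1+2^{n-2})}.$$
Thus exactly two elements of $xB$ have square $1$, and they differ by the
central element $b^{2^{n-1}}$. The elements of $B\cup xB$ with square $1$
therefore form a four-group normal in $P$, a contradiction. So $M=B$.
\end{proof}

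We now come to the criterion. When $z=1$, hypothesis (i) is strong reality.

\begin{theorem} \label{crit}
Let $G$ be a finite group, and let $z\in Z(G)$ with $z^2=1$. Suppose that
\begin{enumerate}
\item[(i)] each element of $G$ is inverted by some $t\in G$ with $t^2=z$, and
\item[(ii)] $C_G(E)$ is $z$-orthogonal for each four-group $E\leq G$.
\end{enumerate}
Then $G$ is $z$-orthogonal.
\end{theorem}
\begin{proof}
The group $G$ is real by (i). By Lemma \ref{test}, it is therefore enough to
place each test subgroup $H=\gen{a}P$ in a $z$-nonnegative subgroup. Let
$P_0=C_P(a)$.

Suppose first that $P$ normalizes a four-group $E\leq P_0$. Since
$\mathrm{Aut}(E)$ has order $6$, the group $C_G(E)$ has index at most $2$ in
$C_G(E)P$. The latter contains $H$, and is $z$-nonnegative by (ii) and Lemma
\ref{index2}.

Otherwise, take $B\leq P_0$ as in Lemma \ref{roquette}. Then $z\in B$, and
$A=\gen{a}\times B$ is cyclic. By (i), $A$ is inverted by some $t$ with
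$t^2=z$. Now $t$ is a $2$-element of $C_G^*(a)\cap N_G(B)$, a group which
normalizes $A$ and has $P$ as a Sylow $2$-subgroup. Conjugating $t$ in this
group, we may assume $t\in P$. Then $P=P_0\gen{t}$, so $D=A\gen{t}$ satisfies
$$[H:D]\leq[P_0:B]\leq 2.$$
If $z$ is a square in $A$, then $H$ is $z$-nonnegative by Lemmas
\ref{dihedral} and \ref{index2}. If not, then $B=\gen{z}$ and
$P_0=C_{P_0}(B)=B$. In that case $H=D$, which is $z$-nonnegative by Lemma
\ref{dihedral}.
\end{proof}

\section{Results on Indicators} \label{Ind}

Throughout this section we write ${}^3D_4(q)=\bG^F$, where
$\bG=\mathrm{Spin}(8,\overline{\FF}_q)$ is the simply connected group of type
$D_4$, and $F$ is a Frobenius map twisted by triality. The group $\bG^F$ is
simple, so it meets the center of $\bG$ trivially.

\subsection{Groups over fields of odd characteristic}

We first recover the results of Gow which are needed.

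\begin{theorem} \label{classodd}
If $q$ is odd, then $\gO(V)$ is totally orthogonal. If $q\equiv1\pmod 4$,
then $\Sp(V)$ is $(-1)$-orthogonal.
\end{theorem}
\begin{proof}
We apply Theorem \ref{crit}, with $z=1$ and $z=-1$ respectively, and use
induction on $\dim V$. Hypothesis (i) holds by Proposition \ref{invert},
where in the symplectic case we take $t=\sqrt{-1}\,s$. A four-group $E$ does
not consist of scalars, so $V$ is the orthogonal sum of at least two nonzero
common eigenspaces $V_i$ of $E$. Then $C_G(E)$ is $\prod_i\gO(V_i)$ or
$\prod_i\Sp(V_i)$, and hypothesis (ii) holds by induction.
\end{proof}

Next is the result of Barry. Its hypothesis always holds \cite{VdGa}, but the
conditional form is all that we use.

\begin{theorem} \label{D4odd}
Let $q$ be odd. If $G={}^3D_4(q)$ is strongly real, then it is totally
orthogonal.
\end{theorem}
\begin{proof}
View $\bG$ inside the Clifford algebra of its natural $8$-dimensional module
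$W$. If $X\leq W$ is non-degenerate of even dimension $d$, let $e_X$ be the
product of an orthonormal basis of $X$. The elements $\pm e_X$ are the lifts
to $\bG$ of the map which is $-1$ on $X$ and $1$ on $X^{\perp}$. We have
$$e_X^2=(-1)^{d/2},\qquad ge_Xg^{-1}=\det(g|_X)\,e_X
\quad\text{for $g\in\bG$ with $gX=X$}.$$
In particular, a non-central element of order $2$ has $d=4$, and has trace
$0$ on $W$.

It follows that a four-group $E\leq G$ has four common eigenspaces
$W_0,\dots,W_3$, each of dimension $2$. If $W_0$ is the fixed space, the
nontrivial elements of $E$ correspond to $X=W_i+W_j$ with $1\leq i<j\leq3$.
So $g\in\bG$ centralizes $E$ exactly when it preserves each $W_i$ and has the
same determinant on $W_1$, $W_2$, and $W_3$. It then has this determinant on
$W_0$ also. Hence
$$C_{\bG}(E)=\bT\cup\bT n,$$
where $\bT$ is the maximal torus above $\prod_i\SO(W_i)$, and $n$ is a
product of four unit vectors, one from each $W_i$. Here $n^2=1$. Since $n$
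acts as a reflection on each $W_i$, it inverts $\bT$ modulo $\pm1$, and so
inverts the connected group $\bT$. Both components of $C_{\bG}(E)$ are
$F$-stable, and $\bT n$ contains an $F$-fixed element $t$ by the
Lang-Steinberg theorem. Thus $C_G(E)=\bT^F\gen{t}$, where $t^2=1$ and $t$
inverts $\bT^F$. This group is totally orthogonal by Lemma \ref{dihedral},
and Theorem \ref{crit} applies.
\end{proof}

\subsection{Groups over fields of characteristic two}

Here we use Lemma \ref{test} directly, with two standard sources of
nonnegative subgroups.

\begin{lemma} \label{sources}
A finite group $K$ is nonnegative in each of the following cases.
\begin{enumerate}
\item[(i)] The Sylow $2$-subgroups of $K$ are elementary abelian.
\item[(ii)] $K=N\rtimes L$, and for each $\eta\in\Irr(N)$, the stabilizer
$L_\eta$ is nonnegative and $\eta$ extends to the character $\hat\eta$ of a
real representation of $NL_\eta$.
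\end{enumerate}
The extension in (ii) always exists if $\eta$ is linear with values $\pm1$.
\end{lemma}
\begin{proof}
In (i), a test subgroup $\gen{a}P$ is abelian, or is as in Lemma
\ref{dihedral} with $A=\gen{a}\times C_P(a)$ and $z=1$. So Lemma \ref{test}
applies. In (ii), the map $\psi\mapsto(\hat\eta\psi)^K$ is a bijection from
$\Irr(L_\eta)$ to the irreducible characters of $K$ above $\eta$, and it
commutes with complex conjugation. If $(\hat\eta\psi)^K$ is real-valued, then
so is $\psi$. Then $\psi$, and with it $(\hat\eta\psi)^K$, comes from a real
representation. For the last statement, let $L_\eta$ act trivially.
\end{proof}

We recall the structure of the involution centralizers in $G={}^3D_4(q)$ with
$q$ even (see \cite{Th70} and \cite{AsSe}). There are two classes of elements
of order $2$, the long and the short root elements. Their centralizers are
$$K=N\rtimes L\quad\text{and}\quad K'=N'\rtimes L',$$
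where $|N|=|N'|=q^9$, $L\cong\SL(2,q^3)$, and $L'\cong\SL(2,q)$. The group
$K$ contains a Sylow $2$-subgroup of $G$. The group $L'$ is generated by two
opposite long root subgroups of $G$, so it lies in the subgroup
$\SL(2,\overline{\FF}_q)$ attached to a root $\alpha$ of $\bG$. Finally, $N$
is a Heisenberg group. Its center $Z\cong\FF_q$ is centralized by $L$, and
commutation defines a non-degenerate alternating $\FF_q$-bilinear form on
$N/Z\cong\FF_q^8$. The three highest root subgroups of $G$ generate an
elementary abelian group $A$ of order $q^5$, with $Z\leq A\leq N$.

These facts suffice for the result of Ohmori.

\begin{theorem} \label{D4even}
If $q$ is even, then $G={}^3D_4(q)$ is nonnegative.
\end{theorem}
\begin{proof}
We first show that $K$ is nonnegative, using Lemma \ref{sources}(ii). Every
subgroup of $L$ is nonnegative by Lemma \ref{sources}(i). If
$\eta\in\Irr(N)$ is trivial on $Z$, then it is linear with values $\pm1$.
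Otherwise $\eta$ lies above a nontrivial $\lambda\in\Irr(Z)$. As the
commutator form is non-degenerate, $\eta$ is the only irreducible character
above $\lambda$, and it has degree $q^4=[N:A]$. So $\eta$ is $L$-invariant,
and is induced from an extension $A\to\{\pm1\}$ of $\lambda$. It is therefore
afforded by a real representation. By Schur's lemma, the obstruction to
extending this to a real representation of $K$ lies in
$H^2(L,\RR^{\times})$. This group is trivial, because $\SL(2,2^f)$ is perfect
with trivial Schur multiplier for $f\geq3$. Thus $K$ is nonnegative.

Now let $H=\gen{a}P$ be a test subgroup. By Lemmas \ref{test} and
\ref{sources}(i), it suffices to show that $H$ is conjugate into $K$ or that
$P$ is elementary abelian. The first holds if $a=1$, and the second if
$C_P(a)=1$. In the remaining case, $H$ centralizes an element of order $2$ in
$C_P(a)\cap Z(P)$, so we may assume $H\leq K'$.

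By the Schur-Zassenhaus theorem, $a$ is conjugate into $L'$. After
conjugating in $\bG$, we then have $a=\alpha^{\vee}(c)$ with $c\neq1$, and so
$c^2\neq1$. For a root $\beta$, the value $\beta(a)$ is $c^{\pm1}$ or
$c^{\pm2}$ unless $\beta$ is orthogonal to $\alpha$. By
\cite[Theorems 3.5.3 and 3.5.6]{Ca85}, $C_{\bG}(a)$ is therefore generated by
the maximal torus and the root subgroups for the roots orthogonal to
$\alpha$. These roots and $\pm\alpha$ form a subsystem of type $4A_1$. The
corresponding subgroup $\SL(2,\overline{\FF}_q)^4$ contains $C_{\bG}(a)$ and
an element inverting $a$, so it contains $P$. The finite $2$-subgroups of
$\SL(2,\overline{\FF}_q)$ are elementary abelian, and hence so is $P$.
\end{proof}

\section{Real Simple Groups} \label{ReSimp}

The real simple groups were determined by Tiep and Zalesski \cite{TiZa}. That
all of them are strongly real is the outcome of work of several authors,
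completed in \cite{Ra11,VdGa}. We need only the following part of these
results, which concerns conjugacy classes and gives no information on the
signs of indicators.

\begin{theorem} \label{list}
A non-abelian finite simple group which is real is strongly real, and is
isomorphic to a group of one of the following forms:
\begin{enumerate}
\item[(1)] $J_1$, $J_2$, $A_{10}$, or $A_{14}$;
\item[(2)] ${}^3D_4(q)$;
\item[(3)] $\PSp(2n,q)$ with $n\geq1$ and $q\equiv1\pmod 4$;
\item[(4)] $\Om(2n+1,q)$ or $\POm^{\pm}(4m,q)$ with $q$ odd;
\item[(5)] $\Sp(2n,q)$ or $\Om^{\pm}(4m,q)$ with $q$ even.
\end{enumerate}
\end{theorem}

We can now prove the theorem of Taylor and Vinroot. Case (1), and the descent
from $\SO(V)$ in case (4), are handled as in \cite{TV}.

\begin{theorem} \label{simple}
Suppose that the finite simple group $G$ is not of the form $\Sp(2n,q)$ or
$\Om^{\pm}(4m,q)$ with $q$ even. Then $G$ is totally orthogonal precisely
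when it is strongly real.
\end{theorem}
\begin{proof}
A group of prime order has either property just when the prime is $2$, so
let $G$ be non-abelian. If $G$ is totally orthogonal, it is real, and hence
strongly real by Theorem \ref{list}. If $G$ is strongly real, it falls under
one of (1)--(4), and since it is real we need only see that it is
nonnegative.

In case (1), the indicators of $J_1$ and $J_2$ are listed in \cite{Atlas}.
Symmetric groups are totally orthogonal, so alternating groups are
nonnegative by Lemma \ref{index2}.

Case (2) is Theorems \ref{D4odd} and \ref{D4even}.

In case (3), the irreducible characters of $G$ are those characters $\chi$ of
$\Sp(2n,q)$ which have $-1$ in their kernel. For these,
$\ep(\chi)=\ep_{-1}(\chi)=1$ by Theorem \ref{classodd}.

In case (4), $G$ is a quotient of $\Om(V)$ with $\dim V\not\equiv2\pmod 4$.
The group $\SO(V)$ is nonnegative by Theorem \ref{classodd} and Lemma
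\ref{index2}, and is real by Proposition \ref{invert}(iii). It is thus
totally orthogonal. By Lemma \ref{index2} again, $\Om(V)$ is nonnegative, and
so is $G$.
\end{proof}

\section{The Remaining Families} \label{Rest}

Lemma \ref{test} also gives a short route to the main results of
\cite{ViSp,ViO}. In this section only, we quote a theorem on characters of
groups of Lie type. Let $C$ be $\GL(n,r)$, or the unitary group $\gU(n,r)$ of
the standard hermitian form, and let $\tau$ be the transpose-inverse
automorphism. By Klyachko \cite{Kl83} and by Thiem and Vinroot
\cite[Section 5]{ThVi}, the character degree sum of $C$ is the number of
symmetric matrices in $C$. Equivalently,
$$\frac{1}{|C|}\sum_{g\in C}\psi(g\,\tau(g))=1
\quad\text{for all }\psi\in\Irr(C).$$
It follows from \eqref{split} that $C\rtimes\gen{\tau}$ is nonnegative.

\begin{theorem} \label{classeven}
If $q$ is even, then $\Sp(V)$ and $\gO(V)$ are nonnegative.
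\end{theorem}
\begin{proof}
Let $G$ be either group. Write $(\,,)$ for the alternating form on $V$, and
$Q$ for the quadratic form if there is one. We prove by induction on $\dim V$
that the stabilizer $G_v$ of every vector $v$ is nonnegative, including
$G_0=G$.

First let $v\neq0$, and put $W=v^{\perp}/\gen{v}$. The structure of $G_v$ is
standard (see \cite[Section 4.1]{KlLi}). If $G=\gO(V)$ and $Q(v)\neq0$, then
$G_v\cong\mathbb{Z}/2\times\Sp(W)$. If $G=\gO(V)$ and $Q(v)=0$, then
$G_v\cong W\rtimes\gO(W)$, and the form identifies the characters of $W$ with
the vectors of $W$. If $G=\Sp(V)$, then $G_v\cong N\rtimes\Sp(W)$, where
$N=W\times\FF_q$ is elementary abelian under the product
$$(w,c)\cdot(w',c')=\big(w+w',\,c+c'+(w,w')\big).$$
The characters of $N$ are the maps $(w,c)\mapsto(-1)^{\Tr(dc+f(w))}$, where
$\Tr$ is the trace to $\FF_2$, $d\in\FF_q$, and $f$ is a quadratic form on
$W$ whose polar form is $d$ times $(\,,)$. Indeed, these characters are
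distinct and there are $|N|$ of them. If $d\neq0$, the stabilizer in $\Sp(W)$
is the orthogonal group of $f$. If $d=0$, then $f$ is the square of a linear
form, and its stabilizer is that of a vector. In every case $G_v$ is
nonnegative, by induction and Lemma \ref{sources}(ii).

For $G$ itself, we apply Lemma \ref{test}. Let $H=\gen{a}P$ be a test
subgroup. If $a=1$, then $H$ is a $2$-group, and lies in some $G_v$ with
$v\neq0$. Suppose $a\neq1$. The operator $b=a+a^{-1}$ is nonzero,
self-adjoint, and semisimple, and it commutes with $H$. If $k=\FF_q[b]$ is
not a field, then a nontrivial idempotent of $k$ splits $V$ into an
$H$-invariant orthogonal sum. So $H$ lies in a product of two smaller
isometry groups, which is nonnegative by induction.

Suppose that $k$ is a field, of order $r$. Since $a$ is not self-adjoint,
$a\notin k$, and $R=k[a]\cong k[X]/(X^2+bX+1)$ is $\FF_{r^2}$ or $k\times k$.
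Taking adjoints is the nontrivial $k$-automorphism of $R$. The rule
$\Tr_{R/\FF_q}(c\,h(u,u'))=(cu,u')$, for $c\in R$, defines a non-degenerate
hermitian form $h$ on the $R$-module $V$. Choose an orthonormal basis for
$h$. The centralizer $C$ of $a$ in $\Sp(V)$ is the isometry group of $h$,
which is $\gU(n,r)$ or $\GL(n,r)$ for some $n$. Conjugation of coordinates is
an element $\tau\in\Sp(V)$ of order $2$, which inverts $a$ and acts on $C$ as
transpose-inverse. If $G=\gO(V)$, then $C$ and $\tau$ also preserve $Q$,
because $Q((1+a)u)=(u,au)$ and $(1+a)^2=ab$ is invertible. Hence $H$ lies in
$C_G^*(a)=C\rtimes\gen{\tau}$, which is nonnegative.
\end{proof}

\begin{corollary}[Vinroot]
The conclusion of Theorem \ref{simple} holds for every finite simple group.
\end{corollary}
\begin{proof}
Only the nonnegativity of the groups in Theorem \ref{list}(5) remains. For
$\Sp(2n,q)$ this is Theorem \ref{classeven}. For $q$ even the group $\gO(V)$
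is real \cite{ElNo,Go81}, so it is totally orthogonal by Theorem
\ref{classeven}, and $\Om(V)$ is nonnegative by Lemma \ref{index2}.
\end{proof}

\end{document}
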